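# Equivariant splitting in a finite cover by a shear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belegradek proved that a metric of nonnegative Ricci curvature on a closed manifold can be deformed, preserving its symmetries and the isometry type of its universal cover, until a finite cover is the Riemannian product of a flat torus and a simply connected manifold. We give a short proof of this theorem and of its general form, which has no curvature assumption. The deformed metrics are the images of the original one under explicit shears of the covering space. The group of symmetries need not be compact.

## 1. Introduction

Manifolds are connected and without boundary. "Precompact" means having compact closure.

**Theorem 1** (Belegradek [B, Theorem 1.1]). *Let $(M,g)$ be a compact Riemannian manifold with $\mathrm{Ric}\ge 0$ and infinite fundamental group, and let $H\le \mathrm{Iso}(M,g)$. There is a smooth family of $H$-invariant metrics $g_t$, $t\in[0,1]$, with $g_0=g$, such that the universal Riemannian covers of the $(M,g_t)$ are all isometric, and a finite Riemannian cover of $(M,g_1)$ is the product of a flat torus and a simply connected manifold with $\mathrm{Ric}\ge0$.*

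This is a special case of the next theorem, which for compact $H$ is [B, Theorem 2.10]. Recall that a complete Riemannian manifold can be written as $N\times\mathbb R^n$, where $N$ has no Euclidean factor, and that its isometry group is then $\mathrm{Iso}(N)\times\mathrm{Iso}(\mathbb R^n)$ [EH].

**Theorem 2.** *Let $p:(\tilde M,\tilde g)\to(M,g)$ be a regular Riemannian covering of a complete manifold, with infinite deck group $\Pi$. Write $\tilde M=N\times\mathbb R^n$ as above, and suppose that the image of $\Pi$ in $\mathrm{Iso}(N)$ is precompact. Let $H$ be any group of isometries of $M$ that lift to isometries of $\tilde M$. Then there is a smooth family of complete metrics $g_t$, $t\in[0,1]$, on $M$ such that:*

1. *$g_0=g$;*
2. *$H\le \mathrm{Iso}(M,g_t)$ for every $t$;*
3. *there is a smooth family of Riemannian coverings $p_t:(\tilde M,\tilde g)\to(M,g_t)$;*
4. *the quotient of $(\tilde M,\tilde g)$ by some normal subgroup of finite index in the deck group of $p_1$ is isometric to $N\times\mathbb R^{n-d}\times\mathbb T^d$, where $\mathbb T^d$ is a flat torus and $1\le d\le n$.*

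### Previous work

Cheeger and Gromoll [CG1, CG2] showed that, in the setting of Theorem 1, a finite cover of $M$ is *diffeomorphic* to such a product. Wilking [W] constructed the metric deformation for trivial $H$. He also bounded the degree of the cover; that bound is not part of the theorems above and is not considered here. Belegradek and Kapovitch [BK, §2] gave an easier nonequivariant argument for free abelian fundamental groups, which ends with the covering homotopy theorem.

The only proof of the equivariant theorem that I know is Belegradek's modification of Wilking's argument. It deforms the group of lifts of $H$ inside $\mathrm{Iso}(\tilde M)$, and then identifies the resulting quotients with $M$. It has five steps.

- **(a)** Find an invariant affine subspace of $\mathbb R^n$, using the soul theorem for flat manifolds and the compactness of $H$.
- **(b)** Average to obtain an equivariant logarithm of the holonomy of a lattice.
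- **(c)** Construct an auxiliary extension of a compact Lie group by $\mathbb R^d$, and split it using Segal's classification of extensions and a vanishing theorem for continuous cohomology.
- **(d)** Show that the deformed deck groups act freely, using the rigidity of elements of finite order.
- **(e)** Trivialize the family of quotients, using Bierstone's equivariant covering homotopy theorem.

### What is new

We keep the group action fixed and push the metric forward by a shear
$$F_t(x,v)=(e^{tLv}x,\;v).$$
The key observation is that, for equivariant $L$, this shear conjugates the *entire normalizer* of the deck group to a group of isometries. This is the one-line identity (1) below, and it replaces all of steps (c), (d) and (e). Step (a) is replaced by minimizing a quadratic polynomial. As a result, compactness of $H$ is never used, and $g_t$ is given by a closed formula.

Two ideas are borrowed, and both are worked out in full below. The averaging in step (b) comes from the Wilking–Belegradek argument. For the lattice alone, $F_1$ is the classical way of untwisting a flat bundle over a torus, as in the diffeomorphic splitting of Cheeger and Gromoll.

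### Background used

We use elementary Lie theory, the decomposition recalled before Theorem 2, and three classical facts, all of which are also used in [B].

- The isometry group of a Riemannian manifold is a Lie group acting smoothly. It is compact if the manifold is compact [MS].
- Every discrete subgroup of $\mathrm{Iso}(\mathbb R^n)$, cocompact or not, has a finitely generated abelian subgroup of finite index (Bieberbach; see [R, §5.4]).
- The universal cover of a compact manifold with $\mathrm{Ric}\ge0$ is isometric to $C\times\mathbb R^n$ with $C$ compact [CG1]. This is needed only to deduce Theorem 1 from Theorem 2.

## 2. The shear

Let $X$ be a Riemannian manifold, $V$ a Euclidean vector space, and $\Gamma$ a subgroup of $\mathrm{Iso}(X)\times\mathrm{Iso}(V)$. Write
$$\gamma(x,v)=\big(\psi(\gamma)x,\;R_\gamma v+b_\gamma\big),\qquad R_\gamma\in O(V),\quad b_\gamma\in V.$$

**Proposition 3.** *Suppose that a normal subgroup $A$ of $\Gamma$ acts faithfully on $V$ as a discrete group of translations, and that $\psi(A)$ is precompact. Let the torus $T$ be the identity component of $\overline{\psi(A)}$, with Lie algebra $\mathfrak t$. Then there is a linear map $L:V\to\mathfrak t$ such that the diffeomorphisms $F_t(x,v)=(e^{tLv}x,v)$ satisfy*
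$$F_t^{-1}\gamma F_t(x,v)=\big(e^{-tLb_\gamma}\psi(\gamma)x,\;R_\gamma v+b_\gamma\big)\qquad(\gamma\in\Gamma).\tag{1}$$
*In particular, each $F_t^{-1}\gamma F_t$ is an isometry of $X\times V$. Moreover, $A$ has a subgroup $A'$ of finite index, normal in $\Gamma$, such that*
$$F_1^{-1}aF_1(x,v)=(x,\;v+b_a)\qquad(a\in A').\tag{2}$$

*Proof.* The group $\overline{\psi(A)}$ is a compact abelian Lie group normalized by $\psi(\Gamma)$. So $T$ is open and of finite index in it, and is also normalized by $\psi(\Gamma)$. Replacing $A$ by $A\cap\psi^{-1}(T)$, we may assume that $\psi(A)$ is a dense subgroup of $T$.

Identify $a\in A$ with $b_a\in V$. Conjugation by $\gamma$ on $A$ then becomes the map $R_\gamma$.

A $\mathbb Z$-basis of the discrete group $A\subset V$ is linearly independent. By choosing logarithms on such a basis, we get a linear map $\ell:V\to\mathfrak t$ with
$$e^{\ell a}=\psi(a)\ \text{ for } a\in A,\qquad \ell=0\ \text{ on }A^\perp.\tag{3}$$
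The group $\Gamma$ acts on $\mathrm{Hom}(V,\mathfrak t)$ by $\gamma\cdot\ell=\mathrm{Ad}_{\psi(\gamma)}\circ\ell\circ R_\gamma^{-1}$. Each $\gamma\cdot\ell$ again satisfies (3), because $R_\gamma$ preserves $A^\perp$ and
$$e^{(\gamma\cdot\ell)a}=\psi(\gamma)\,\psi(\gamma^{-1}a\gamma)\,\psi(\gamma)^{-1}=\psi(a).$$

The orbit of $\ell$ is finite. Indeed, there are only finitely many possibilities for $R_\gamma|_A$, since it sends each basis vector to an element of $A$ of the same length. Further, $R_\gamma|_A$ determines conjugation by $\psi(\gamma)$ on $\psi(A)$, hence on $T$ by density, and so it determines $\gamma\cdot\ell$.

Let $\ell_1,\dots,\ell_k$ be this orbit, and put $L=(\ell_1+\dots+\ell_k)/k$. Then $L$ is fixed by $\Gamma$, so $\psi(\gamma)e^{tLv}=e^{tLR_\gamma v}\psi(\gamma)$. As $T$ is abelian, the first coordinate of $F_t^{-1}\gamma F_t(x,v)$ is
$$e^{-tL(R_\gamma v+b_\gamma)}\,\psi(\gamma)\,e^{tLv}x=e^{-tLb_\gamma}\psi(\gamma)x.$$
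This proves (1). Finally, for $a\in A$ we have $e^{L(ka)}=e^{\ell_1a}\cdots e^{\ell_ka}=\psi(ka)$. So (1) gives (2) with $A'=kA$. ∎

## 3. Finding the translations

We now work in the setting of Theorem 2. Let $\Gamma$ be the normalizer of $\Pi$ in $\mathrm{Iso}(\tilde M)$. It contains every lift of every element of $H$. The following standard reduction lets us apply Proposition 3.

**Lemma 4.** *There are a subgroup $A\cong\mathbb Z^d$ of finite index in $\Pi$, normal in $\Gamma$, and an orthogonal splitting $\mathbb R^n=U\times V$ preserved by $\Gamma$, with the following properties: $A$ has precompact image in $\mathrm{Iso}(N\times U)$, and $A$ acts faithfully on $V$ as a discrete group of translations.*

*Proof.* We use the following observation twice.

> (∗) If a subgroup of $\mathrm{Iso}(X)\times\mathrm{Iso}(Y)$ acts properly discontinuously on $X\times Y$ and has precompact image in $\mathrm{Iso}(X)$, then its projection to $\mathrm{Iso}(Y)$ has finite kernel and discrete image.

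To see this, take an orbit closure $O\subset X$, which is compact and invariant. For compact $K\subset Y$, the condition $\gamma K\cap K\ne\emptyset$ implies $\gamma(O\times K)\cap(O\times K)\neq\emptyset$. So it holds for only finitely many $\gamma$.

*The subgroup.* By (∗) and Bieberbach's theorem, $\Pi$ has a finitely generated subgroup $\Pi'$ of finite index whose commutator subgroup is finite. Each generator of $\Pi'$ has finitely many conjugates in $\Pi'$, so the centre of $\Pi'$ has finite index. This centre is finitely generated and abelian. Hence $\Pi$ has a subgroup $B\cong\mathbb Z^d$ of some finite index $j$.

Let $A$ be generated by the $j!$-th powers of all elements of $\Pi$. Then $j!B\le A\le B$, so $A\cong\mathbb Z^d$ has finite index. It is characteristic in $\Pi$, hence normal in $\Gamma$.

*The splitting.* Let $V\subset\mathbb R^n$ consist of the vectors fixed by the linear parts of all elements of $A$, and let $U=V^\perp$. Since $A$ is normal, the linear parts of $\Gamma$ preserve $V$ and $U$. Thus $\Gamma$ acts on $U\times V$ factor by factor, and $A$ acts on $V$ by translations.

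For a basis $a_1,\dots,a_d$ of $A$, use the action on the factor $U$ to define
$$f(u)=\sum_{i=1}^d|a_iu-u|^2,\qquad u\in U.$$
The quadratic part of this polynomial is positive definite, since no nonzero vector of $U$ is fixed by the linear parts of all the $a_i$. So $f$ has a unique minimum point $u_0$. Since $A$ is abelian, $f$ is $A$-invariant, and therefore $A$ fixes $u_0$.

It follows that $A$ has precompact image in $\mathrm{Iso}(N\times U)$. By (∗), the map $A\to\mathrm{Iso}(V)$ has discrete image and finite kernel. The kernel is trivial because $A$ is torsion-free. ∎

## 4. Proofs of the theorems

*Proof of Theorem 2.* By Lemma 4, Proposition 3 applies to $\tilde M=X\times V$ with $X=N\times U$. Put
$$\tilde g_t=(F_t^{-1})^*\tilde g .$$
By (1), every element of $\Gamma$ preserves $\tilde g_t$. Hence the $\tilde g_t$ descend to a smooth family of $H$-invariant metrics $g_t$ on $M$. Since $F_0$ is the identity, $g_0=g$.

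The maps $p_t=p\circ F_t:(\tilde M,\tilde g)\to(M,g_t)$ form a smooth family of Riemannian coverings. In particular, each $g_t$ is complete.

The deck group of $p_1$ is $F_1^{-1}\Pi F_1$, and $F_1^{-1}A'F_1$ is a normal subgroup of finite index in it. By (2), this subgroup acts trivially on $N$, and acts on $\mathbb R^n$ as a discrete group of translations of rank $d$. The quotient is therefore $N\times\mathbb R^{n-d}\times\mathbb T^d$. Finally, $d\ge1$ because $\Pi$ is infinite. ∎

*Proof of Theorem 1.* The universal cover of $M$ is $C\times\mathbb R^n$, where $C$ is compact and simply connected and has $\mathrm{Ric}\ge0$. The group $\mathrm{Iso}(C)$ is compact and all isometries of $M$ lift, so Theorem 2 applies. The finite cover $C\times\mathbb R^{n-d}\times\mathbb T^d$ of $(M,g_1)$ is compact, so $d=n$. ∎

**Remarks.**

1. Theorem 2 also applies to any complete manifold with $\sec\ge0$ and infinite fundamental group, with $H$ the full isometry group. For the universal cover of such a manifold, $\mathrm{Iso}(N)$ is compact [CG2].

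2. View $Lw\in\mathfrak t$ as a Killing field on $X$. Differentiating $F_t^{-1}$ gives, for $(\xi,w)\in T_xX\oplus V$,
$$|(\xi,w)|_{\tilde g_t}^2=|\xi-t\,(Lw)(x)|^2+|w|^2 .$$
Thus $g_t$ is a polynomial of degree at most two in $t$, and its volume density does not depend on $t$.

## 5. The deformation of homomorphisms

Belegradek derives Theorem 2, for compact $H$, from a deformation of homomorphisms [B, Theorem 2.8]. We did not need that statement, but it too follows from (1).

**Corollary 5.** *In Theorem 2, let $H$ be compact, and let $\tilde H$ be the Lie group of all lifts of its elements. There is an $\tilde H$-invariant affine subspace $E\subset\mathbb R^n$ on which $\Pi$ acts cocompactly.*

*For any such $E$, place the origin in $E$. Let $G$ be the product of $O(E^\perp)$ with the closure of the image of $\tilde H$ in $\mathrm{Iso}(N)$, and write the inclusion of $\tilde H$ as $(\psi,\epsilon):\tilde H\to G\times\mathrm{Iso}(E)$. Then there are homomorphisms $\psi_t:\tilde H\to G$, $t\in[0,1]$, such that:*

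- *$\psi_0=\psi$, and $\psi_1(\Pi)$ is finite;*
- *each $(\psi_t,\epsilon)$ is injective and maps $\Pi$ onto a discrete group acting freely on $\tilde M$;*
- *the map $(\gamma,t)\mapsto(\psi_t(\gamma),\epsilon(\gamma))$ is smooth and proper.*

*Proof.* Take $A,U,V,u_0$ from Lemma 4 and its proof, and let $W\subset V$ be the span of the translation vectors of $A$. Any fixed point of $A$ in $U$ minimizes $f$. So $u_0$ is the only one, and it is fixed by $\tilde H$. The group $\tilde H/A$ is a finite cover of $H$, hence compact, so it fixes a point $v_0+W$ of the Euclidean space $V/W$. Then $E=\{u_0\}\times(v_0+W)$ has the required properties.

Now let $E$ be any such subspace. Since $A$ acts cocompactly on $E$ and fixes $u_0$, the projection of $E$ to $U$ is a bounded affine subspace, that is, a point. So $A$ acts faithfully on $E$ as a discrete group of translations. Apply Proposition 3 to the action of $\tilde H$ on $(N\times E^\perp)\times E$, and set
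$$\psi_t(\gamma)=e^{-tLb_\gamma}\psi(\gamma)\in G .$$
This is smooth in $(\gamma,t)$, and $\psi_0=\psi$.

By (1), $(\psi_t,\epsilon)$ is conjugation by the diffeomorphism $F_t$. It is therefore an injective homomorphism, and the image of $\Pi$ acts freely and properly discontinuously. By (2), $\psi_1$ is trivial on $A'$, so $\psi_1(\Pi)$ is finite.

Finally, $G$ is compact because $\tilde H/A$ is compact and $A$ has precompact image in $\mathrm{Iso}(N)$. Since $H$ is compact, $\tilde H$ is closed in $G\times\mathrm{Iso}(E)$. Hence $\epsilon$ is proper, and so is $(\gamma,t)\mapsto(\psi_t(\gamma),\epsilon(\gamma))$. ∎
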